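\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{frem}[thm]{Final Remark}

\def\C{\mathcal C}
\def\ga{\Gamma}
\def\Z{\mathbb Z}
\def\F{\mathbb F}

\title{An elementary proof that curve complexes have infinite topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}

Let $S$ be a closed connected orientable surface of genus $g\geq 2$, and let $Mod_S$ be its
{\em mapping class group}, the group of isotopy classes of orientation preserving diffeomorphisms of $S$.
This group acts on Harvey's {\em curve complex} $\C(S)$ \cite{harv} much as an arithmetic group acts on its
Tits building. In the arithmetic case, the Solomon--Tits theorem identifies the building up to homotopy with an infinite
bouquet of spheres, and the spheres are easy to see: they are apartments.
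By the work of Borel and Serre \cite{bos}, this infinitude prevents a non-cocompact arithmetic group from satisfying
Poincar\'e duality.

For curve complexes the starting point is a theorem of Harer (\cite{ha}, Theorem 3.5; see also \cite{iv}, Theorem 3.3.A).

\begin{thm}[Harer]\label{bouquet}
The complex $\C(S)$ has the homotopy type of a bouquet, possibly empty, of spheres of dimension $2g-2$.
\end{thm}

Ivanov and Ji \cite{ij} determined the number of spheres. They proved the following three theorems.

\begin{thm}\label{nontrivial}
The group $H_{2g-2}(\C(S),\Z)$ is nonzero. In particular, $\C(S)$ is not contractible.
\end{thm}

\begin{thm}\label{infinite}
The complex $\C(S)$ has the homotopy type of a countably infinite bouquet of spheres of dimension $2g-2$.
\end{thm}

\begin{thm}\label{non-poincare}
No torsion-free subgroup of finite index in $Mod_S$ is a Poincar\'e duality group. Consequently, the
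fundamental group of a closed aspherical manifold is never isomorphic to a subgroup of finite index in $Mod_S$.
\end{thm}

In \cite{ij}, Theorem \ref{non-poincare} is obtained from the Mess subgroups \cite{me} and a theorem of Strebel.
Theorem \ref{infinite} is then deduced by means of Teichm\"uller space, the virtual duality of $Mod_S$, and a theorem of Farrell.
Ivanov and Ji ask for a proof of Theorem \ref{nontrivial} that works inside $\C(S)$, and for subcomplexes resembling apartments.

Explicit spheres have since been found. Broaddus \cite{broad} constructed a homologically nontrivial sphere whose orbit generates
$H_{2g-2}(\C(S),\Z)$. He uses a presentation of this group, which rests on the contractibility of the arc complex
and on two homotopy equivalences of Harer.
Birman, Broaddus and Menasco \cite{bbm} simplified his sphere, and Irmer \cite{ir} studied such spheres through
length functions on Teichm\"uller space.
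Fullarton and Putman \cite{fp}, again starting from the arc complex, mapped the rational homology of $\C(S)$ onto a quotient of the
Steinberg representation of $SL(2g,\F_p)$ and computed the dimension of this quotient. It is unbounded in $p$,
which gives another proof of Theorem \ref{infinite}.

The purpose of this note is to give a short direct proof. We embed a $(2g-2)$-sphere in $\C(S)$. Passing to the link of
one of its edges and removing a handle turns it into the same kind of sphere in genus $g-1$. In genus one the sphere is
a pair of points in a discrete set. So the sphere does not bound, and it is not even homologous to a cycle missing that edge.
Since the edge can be moved off any finite subcomplex, the homology of $\C(S)$ is not finitely generated.

This argument needs only simplicial chains and elementary surface topology. It uses no arc complex, Teichm\"uller space or
group cohomology. Two older results, both also taken as known in \cite{ij}, then translate its conclusion.
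Theorem \ref{bouquet} turns it into Theorem \ref{infinite}, and the description of the thick part of Teichm\"uller space
recalled in Section 2 turns it into Theorem \ref{non-poincare}.

Several ingredients come from earlier work. Passing from a system of loops to the boundary of its regular neighborhood
is due to Harer \cite{ha}, and making a sphere from $2g$ loops in this way is due to Broaddus \cite{broad}.
The capping map is Harer's map forgetting a puncture, although we do not need to know that it is a homotopy equivalence.
The two curves of our edge are of the kind used in the inductive construction of the Mess subgroups.
What appears to be new is the detection of the sphere by induction on links, together with a choice of loops for which
no cancellation can occur.

\section{Preliminaries}

A {\em curve} is a simple closed curve; it is {\em essential} if it bounds no disc or, equivalently, is not null-homotopic.
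The vertices of $\C(S)$ are the free homotopy classes of essential curves, and distinct vertices span a simplex when
they have disjoint representatives. This is a countable complex. We use the same letter for a curve, its vertex, and its
homology class modulo $2$.

For the induction we apply the same definition to the torus. Disjoint essential curves on a torus are isotopic, so
{\em the curve complex of the torus has no edges}.

We use the following textbook facts (see \cite{fm} for background).
\begin{enumerate}
\item Homotopic essential curves are ambient isotopic. Disjoint representatives of some of the vertices of a simplex
extend to disjoint representatives of all its vertices.
\item A curve in a pair of pants bounds a disc or is parallel to a boundary component.
\item The classes of nonseparating curves form a single infinite $Mod_S$-orbit.
\item If $N$ is a compact connected orientable surface with $b\geq 1$ boundary components, then the radical of
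the intersection form on $H_1(N,\F_2)$ has dimension $b-1$. It is spanned by the boundary components, whose sum is zero.
\end{enumerate}

Chains in curve complexes are oriented simplicial chains with integer coefficients. As usual, a symbol
$[w_0,\dots,w_k]$ with a repeated vertex denotes zero.

The rest of this section is needed only for Theorem \ref{non-poincare}.
A {\em Poincar\'e duality group} $\ga$ of dimension $m$ satisfies
$H^k(\ga,A)\cong H_{m-k}(\ga,\Z\otimes A)$ for all $k$ and all $\ga$-modules $A$, with a fixed action of $\ga$ on $\Z$.
Taking $A=\Z\ga$, we see that each group $H^k(\ga,\Z\ga)$ is then $\Z$ or $0$.

Let $M$ be the subset of the Teichm\"uller space of $S$ where no closed geodesic is shorter than a fixed small $\varepsilon>0$.
It is a contractible manifold with boundary, of dimension $6g-6$; the group $Mod_S$ acts on it properly and cocompactly;
and $\partial M$ is homotopy equivalent to $\C(S)$ (see \cite{iv}, Theorem 5.4.A, and \cite{ha}, \S 3).
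A torsion-free subgroup $\ga$ of finite index acts freely on $M$. So \cite{br}, Proposition VIII.7.5, and
Poincar\'e--Lefschetz duality give the standard formula
\begin{equation}\label{duality}
H^k(\ga,\Z\ga)\cong H^k_c(M,\Z)\cong H_{6g-6-k}(M,\partial M;\Z)\cong \widetilde H_{6g-7-k}(\C(S),\Z).
\end{equation}

\section{Proofs of Theorems \ref{nontrivial}, \ref{infinite}, and \ref{non-poincare}}

We first construct the sphere, allowing any genus $g\geq 1$. Write $[k]=\{1,\dots,k\}$.

Choose curves $a_1,\dots,a_{2g}$ through a common point of $S$ such that any two meet only at this point and
cross there transversely. For example, view $S$ as a regular $4g$-gon with opposite sides identified, and join the midpoints of
opposite sides by straight segments.
For each nonempty proper subset $I\subset[2g]$ choose a closed regular neighborhood $N_I$ of $\bigcup_{i\in I}a_i$.
Let the thickness increase with $|I|$, so that
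\begin{equation}\label{nested}
N_I\subset \operatorname{int} N_J \qquad\text{whenever } I\subsetneq J.
\end{equation}
Finally, let $c_I$ be any one component of $\partial N_I$.

\begin{prop}\label{distinct}
The curves $c_I$ are essential and pairwise non-isotopic.
\end{prop}

\noindent{\em Proof.} We work in $H_1(S,\F_2)$, where $a_i\cdot a_j=1$ for $i\neq j$ and $a_i\cdot a_i=0$.
If $x=\sum_{j\in I}x_ja_j$ and $i\in I$, then $x\cdot a_i=x_i+\sum_{j\in I}x_j$.
Thus $x$ is orthogonal to all $a_i$ with $i\in I$ exactly when all $x_j$ are $0$, or $|I|$ is odd and all $x_j$ are $1$.
Applied to $I=[2g]$, this shows that the $a_i$ are linearly independent. Hence $H_1(N_I,\F_2)$ is identified with
the span $V_I$ of $\{a_i\mid i\in I\}$, and we have just computed its radical. Now apply fact 4.

If $|I|$ is odd, then $N_I$ has two boundary components, and $c_I$ has the nonzero homology class $\sum_{i\in I}a_i$.
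So $c_I$ is essential and its homology class determines $I$.

If $|I|$ is even, then $c_I$ is the whole boundary of $N_I$. It is null-homologous, and so differs from the curves of the
previous case. Its two sides have the positive genera $|I|/2$ and $g-|I|/2$, so it is essential.
Their homology groups are $V_I$ and $V_I^{\perp}$. If $c_J$ is isotopic to $c_I$, then $|J|$ is even and $V_J$ is one of these two spaces.
But $V_J\neq V_I^\perp$, since we can pick $j\in J$ and $i\in I$ with $i\neq j$, and then $a_i\cdot a_j=1$.
Therefore $V_J=V_I$ and $J=I$. $\Box$\\

By (\ref{nested}), the curves attached to a chain of subsets are disjoint. So $I\mapsto c_I$ embeds in $\C(S)$ the barycentric
subdivision of the boundary of a $(2g-1)$-simplex. This is our sphere. Its fundamental cycle is
\begin{equation}\label{cycle}
z=\sum_{\pi}\operatorname{sgn}(\pi)\,\bigl[c_{\pi[2g-1]},\,c_{\pi[2g-2]},\,\dots,\,c_{\pi[1]}\bigr],
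\end{equation}
where $\pi$ runs over the permutations of $[2g]$ and $\pi[k]=\{\pi(1),\dots,\pi(k)\}$.\\

\noindent{\em Proof of Theorem \ref{nontrivial}.} We show by induction on $g$ that $z$ is not a boundary, whatever choices
were made above. For $g=1$ it is the difference of two distinct vertices in a complex without edges.

Let $g\geq 2$, and put
$$u=c_{[2g-1]},\qquad v=c_{[2g-2]},\qquad N=N_{[2g-2]}.$$
The curve $v$ separates $S$ into the surface $N$ of genus $g-1$ and a one-holed torus $T$.
By (\ref{nested}) the curve $u$ lies in the interior of $T$. Being homologically nontrivial, it cuts $T$ into a pair of pants.
Cap off $N$ with a disc $D$ to get a closed surface $S'$ of genus $g-1$, and extend the identity of $N$ to a continuous map
$q\colon S\to S'$ with $q(T)\subset D$.

Consider a simplex $\{u,v,w_0,\dots,w_k\}$ of $\C(S)$. By facts 1 and 2, the $w_i$ are represented by disjoint curves in
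the interior of $N$. They remain essential in $S'$. Indeed, a disc in $S'$ bounded by $w_i$ would either miss $D$ or contain $D$,
and then $w_i$ would be inessential in $S$ or isotopic to $v$, respectively.
The vertex $q(w_i)$ of $\C(S')$ depends only on the vertex $w_i$, because $q$ respects free homotopy.
We may therefore define a map $\rho$ from chains of $\C(S)$ of degree at least $2$ to chains of $\C(S')$ by
$$\rho[u,v,w_0,\dots,w_k]=[q(w_0),\dots,q(w_k)],$$
and by $\rho=0$ on simplexes that do not contain both $u$ and $v$.

In the boundary of $[u,v,w_0,\dots,w_k]$, the faces omitting $u$ or $v$ are killed by $\rho$, and the face omitting $w_i$ has
sign $(-1)^i$. If a simplex misses $u$ or $v$, so do its faces. Hence $\rho\partial=\partial\rho$ in degrees at least $3$.
In particular, $\rho$ takes boundaries of degree $2g-2$ to boundaries.

By Proposition \ref{distinct}, a term of (\ref{cycle}) contains both $u$ and $v$ exactly when $\pi[2g-1]=[2g-1]$ and
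$\pi[2g-2]=[2g-2]$, that is, when $\pi$ fixes $2g-1$ and $2g$. Consequently
$$\rho(z)=\sum_{\pi}\operatorname{sgn}(\pi)\,\bigl[c_{\pi[2g-3]},\,\dots,\,c_{\pi[1]}\bigr],$$
where $\pi$ now runs over the permutations of $[2g-2]$. This is the cycle (\ref{cycle}) for the surface $S'$, built from the curves
$a_1,\dots,a_{2g-2}$ and the same $N_I$ and $c_I$ for $I\subsetneq[2g-2]$. By the inductive hypothesis,
\begin{equation}\label{key}
\rho(z)\ \text{is not a boundary in}\ \C(S').
\end{equation}
Hence $z$ is not a boundary in $\C(S)$. $\Box$\\

\noindent{\em Proof of Theorem \ref{infinite}.} Assume that $H_{2g-2}(\C(S),\Z)$ is finitely generated.
Then all its elements are represented by cycles in one finite subcomplex $K$.
The curve $u$ is nonseparating, so by fact 3 there is $f\in Mod_S$ with $f(u)\notin K$.
The cycle $f(z)$ is homologous to a cycle in $K$. Applying $f^{-1}$, we find that $z$ is homologous to a cycle $y$ none of whose
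simplexes contains $u$. Then $\rho(y)=0$, and so $\rho(z)=\rho(z-y)$ is a boundary, contrary to (\ref{key}).

Thus $H_{2g-2}(\C(S),\Z)$ is not finitely generated, and the bouquet in Theorem \ref{bouquet} is infinite.
It is countable because the homology of a countable complex is countable. $\Box$\\

\noindent{\em Proof of Theorem \ref{non-poincare}.} Let $\ga\subset Mod_S$ be torsion-free and of finite index.
By (\ref{duality}),
$$H^{4g-5}(\ga,\Z\ga)\cong H_{2g-2}(\C(S),\Z).$$
We have just seen that this group is not finitely generated, whereas for a Poincar\'e duality group it would be $\Z$ or $0$.
The second assertion follows because the fundamental group of a closed aspherical manifold is a torsion-free
Poincar\'e duality group. $\Box$

\begin{rem}{\em
Theorem \ref{infinite} passes to the surface $S_b$ obtained from $S$ by removing $b\geq 1$ points or discs.
By results of Harer, $\C(S_1)\simeq\C(S)$ (\cite{ha}, Lemma 3.6), and for $b\geq 2$ the complex $\C(S_b)$ is homotopy equivalent
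to the join of $\C(S_{b-1})$ with a countably infinite discrete set (see \cite{bbp}, Theorem B).
So $\C(S_b)$ has the homotopy type of a countably infinite bouquet of spheres of dimension $2g-3+b$.}
\end{rem}

\begin{frem}{\em
As a simplicial complex, our sphere is the Coxeter complex of the symmetric group on $2g$ letters.
The correspondence $c_I\mapsto V_I$ identifies it with the apartment of the basis $a_1,\dots,a_{2g}$ in the
Tits building of subspaces of $H_1(S,\F_2)$. In a building an apartment cannot bound, because there are no simplexes of
higher dimension. For $g\geq 3$ the curve complex does have such simplexes. The maps $\rho$ carry the question down to genus one,
where the dimension argument applies again.}
\end{frem}

\end{document}
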